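# A short proof of the Wang–Yao theorem on the Kaleidoscope Yang–Baxter algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Yao proved a conjecture of Qiu, Guan and Yu on words in the two matrices $T,\Lambda$ of the Kaleidoscope Yang–Baxter equation, and determined the algebra that these matrices generate. We give a short proof of their full theorem. A geometric series and a $2\times2$ determinant produce a basis in which $T$ is diagonal and $\Lambda$ is the direct sum of two strictly triangular matrices with entries $0,\pm1$. Both the word identities and the algebra can be read off from this basis.

## 1. The theorem and what is new

Let $N=2n\ge4$ and $\omega=e^{2\pi i/N}$. On the standard basis $(\delta_j)_{j\in\mathbb Z/N}$ of $\mathbb C^N$, put $t\delta_j=\delta_{j-1}$ and $d\delta_j=\omega^j\delta_j$. Fix $u\in\mathbb C$ with $u\neq0$ and $u^N\ne1$, and define

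$$
s=(ud-u^{-1}d^{-1})^{-1},\qquad
T=\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix},\qquad
\Lambda=\begin{pmatrix}s&s\\-s&-s\end{pmatrix}.
\tag{1}
$$

The inverse exists because $(u\omega^j)^2=1$ would imply $u^N=1$. For integers $k_1,k_2,\dots$, write

$$
W_0=\Lambda,\qquad W_M=\Lambda T^{k_1}\Lambda\cdots T^{k_M}\Lambda .
$$

Let $A$ be the unital algebra generated by $T$ and $\Lambda$, and let $J=A\Lambda A$.

We represent residues modulo $N$ by the set $I=\{1-n,\dots,n\}$. The *level* of $a\in I$ is $|a|$. Levels $0$ and $n$ contain one element each, and the other levels contain two. Let $e_a=\frac1N\sum_{k=0}^{N-1}\omega^{-ak}T^k$ be the spectral projection of $T$ for the eigenvalue $\omega^a$.

**Theorem 1** (Wang and Yao [2, Theorem 1.1]).

**(a)** If $M\ge n$, then $W_M=0$. The word $W_{n-1}$ is nonzero if and only if $n\nmid jk_j$ for all $1\le j<n$, and it then has rank two.

**(b)** The idempotents $e_a$ are primitive. The block $e_aAe_b$ is $\mathbb Ce_a$ if $a=b$, is zero if $a\ne b$ and $|a|=|b|$, and is otherwise spanned by one nonzero element $x_{a,b}$. These elements can be chosen so that

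$$
x_{a,b}\,x_{b,c}=
\begin{cases}
x_{a,c}&\text{if }|a|<|b|<|c|\text{ or }|a|>|b|>|c|,\\
0&\text{otherwise.}
\end{cases}
\tag{2}
$$

The isomorphism type of $A$ does not depend on $u$.

**(c)** The ideal $J$ is the Jacobson radical of $A$, with $J^n\neq0$ and $J^{n+1}=0$. Moreover,

$$
\dim A=N^2-N+2,\qquad \dim J^r=2+4(n-r)(n-r+1)\quad(1\le r\le n).
$$

**(d)** The center of $A$ is $\mathbb C$, and its Cartan matrix has rank $N-1$. The algebra has infinite global dimension and infinite representation type.

### Previous work

Qiu, Guan and Yu [1] conjectured the vanishing in (a) and checked it for $N\le10$. To our knowledge, the only earlier proof of Theorem 1 is that of Wang and Yao. It consists of two separate arguments.

- For the words [2, §§3–5], they reduce to products of the operators $s(t^k-t^{-k})$ and construct a polynomial flag by interpolation. They then express these operators as divided differences and compute leading coefficients by binomial expansion.
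- For the algebra [2, §6], they expand $s$ in a finite Fourier series and compute the $2\times2$ blocks $e_a\Lambda e_b$. A case analysis gives the row and column spaces of these blocks. They evaluate the pairings between those spaces, treat the end levels separately, and rescale to remove $u$.

### What is new

We replace both arguments by the following normal form. Put $\varepsilon_b=1$ for $b>0$ and $\varepsilon_b=-1$ for $b\le0$.

**Proposition 2.** There is a basis $\{v_b,v'_b:b\in I\}$ of $\mathbb C^{2N}$ such that $Tv_b=\omega^bv_b$, $Tv'_b=\omega^bv'_b$, and

$$
\Lambda v_b=\varepsilon_b\sum_{\substack{a\in I,\ |a|<|b|\\ a-b\text{ odd}}}v_a,
\qquad\qquad
\Lambda v'_b=-\varepsilon_b\sum_{\substack{a\in I,\ |a|>|b|\\ a-b\text{ odd}}}v'_a .
\tag{3}
$$

Thus $\mathbb C^{2N}$ is the direct sum of the invariant subspaces $V=\operatorname{span}\{v_b\}$ and $V'=\operatorname{span}\{v'_b\}$. The operator $\Lambda$ lowers levels on $V$ and raises them on $V'$. Part (a) reduces to a one-line recursion. The $x_{a,b}$ become ordinary matrix units, so (2) needs no computation. The proposition also strengthens the independence of $u$: the pair $(T,\Lambda)$ itself is independent of $u$ up to simultaneous similarity.

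Sections 2–5 prove Proposition 2 and Theorem 1 without using any result of [1] or [2]. Section 6 gives some further consequences.

### Credit for ingredients

The function model and the sign function $z^n$ are taken from [2]. For $0<|b|<n$, the lines spanned by $v_b$ and $v'_b$ also occur there, as the column spaces obtained from the Fourier computation. Our point is that, suitably scaled, these vectors can be written down at the start, and $\Lambda$ can be evaluated on them directly.

The geometric series we use is the classical formula for Chebyshev polynomials of the second kind, familiar from the Askey–Wilson divided difference [3]. Once (b) is known, our deductions of (c) and (d) follow [2], with small shortcuts.

## 2. Proof of the normal form

View $\mathbb C^N$ as the space of functions of $z\in\{\omega^j\}$, and put $w=uz$. Then $(tf)(z)=f(\omega z)$, and $s$ is division by $w-w^{-1}$. For every integer $a$, define

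$$
v_a=(w^a,\,-w^{-a})\in\mathbb C^N\oplus\mathbb C^N .
$$

Clearly $Tv_a=\omega^av_a$. For $j\ge0$ we have $\Lambda v_{\pm j}=\pm(h,-h)$, where

$$
h=\frac{w^j-w^{-j}}{w-w^{-1}}=w^{j-1}+w^{j-3}+\dots+w^{1-j}.
$$

The set of exponents on the right is symmetric about $0$. Hence

$$
\boxed{\ \Lambda v_{\pm j}=\pm\,(v_{j-1}+v_{j-3}+\dots+v_{1-j})\ }
\tag{4}
$$

where the sum is empty for $j=0$. This gives the first formula in (3).

Let $\rho$ multiply both components by the function $z^n$, whose values are $\pm1$. Then

$$
\rho^2=1,\qquad \Lambda\rho=\rho\Lambda,\qquad T\rho=-\rho T.
\tag{5}
$$

For $a\in I$, let $a^*=a-\varepsilon_an$ be the element of $I$ congruent to $a+n$ modulo $N$. The map $a\mapsto a^*$ is an involution of $I$. It preserves the parity of differences, and it satisfies $|a^*|=n-|a|$ and $\varepsilon_{a^*}=-\varepsilon_a$. Put

$$
v'_a=\rho\,v_{a^*}.
$$

By (5), $Tv'_a=-\omega^{a^*}v'_a=\omega^av'_a$. Applying $\rho$ to the formula for $\Lambda v_{b^*}$ gives the second formula in (3).

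Finally, the two vectors

$$
v_a=(u^az^a,\,-u^{-a}z^{-a}),\qquad v'_a=(u^{a^*}z^a,\,-u^{-a^*}z^{-a})
$$

are independent, because

$$
\det\begin{pmatrix}u^a&-u^{-a}\\u^{a^*}&-u^{-a^*}\end{pmatrix}=\pm(u^n-u^{-n})\ne0 .
$$

Different $a\in I$ give different eigenvalues of $T$, so all $2N$ vectors are independent. ∎

## 3. The words: proof of (a)

The operator $T$ rescales each $v_a$. By (4), $\Lambda$ kills $v_0$ and otherwise strictly lowers $|a|$. Since $W_M$ contains $M+1$ factors $\Lambda$,

$$
W_Mv_a=0\qquad\text{whenever }|a|\le M.
\tag{6}
$$

Our basis consists of the vectors $v_a$ and $\rho v_a$ with $a\in I$, and $W_M\rho=\pm\rho W_M$ by (5). Therefore $W_M=0$ for $M\ge n$. Likewise, $W_{n-1}$ kills every basis vector except possibly $v_n$ and $\rho v_n$.

Every word ends in $\Lambda$, so (4) gives $W_{j-1}v_{-j}=-W_{j-1}v_j$. Using (4) and then (6), we get for $j\geq1$

$$
W_jv_{j+1}=W_{j-1}T^{k_j}(v_j+v_{j-2}+\dots+v_{-j})
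=(\omega^{jk_j}-\omega^{-jk_j})\,W_{j-1}v_j .
\tag{7}
$$

Since $W_0v_1=v_0$, it follows that

$$
W_{n-1}v_n=\gamma v_0,\qquad W_{n-1}\rho v_n=\pm\gamma\rho v_0,
\qquad\text{where }\gamma=\prod_{j=1}^{n-1}(\omega^{jk_j}-\omega^{-jk_j}).
$$

So $W_{n-1}$ is zero if $\gamma=0$, and has rank two otherwise. The $j$th factor of $\gamma$ vanishes exactly when $\omega^{2jk_j}=1$, that is, when $n\mid jk_j$. ∎

## 4. The algebra: proof of (b) and (c)

In the basis of Proposition 2, $e_a$ is the coordinate projection onto $\operatorname{span}\{v_a,v'_a\}$. For $|a|\ne|b|$, define $x_{a,b}$ to be the matrix unit

$$
v_b\mapsto v_a\quad\text{if }|a|<|b|,\qquad\qquad v'_b\mapsto v'_a\quad\text{if }|a|>|b|,
$$

which kills all other basis vectors. The $e_a$ and $x_{a,b}$ are linearly independent, and $x_{a,b}=e_ax_{a,b}e_b$.

Rule (2) is immediate. If the three levels are monotone, the factors are composable matrix units on the same summand. Otherwise one factor acts on $V$ and the other on $V'$. So the $e_a$ and $x_{a,b}$ span a unital algebra $A_0$, in which the $x_{a,b}$ span an ideal $J_0$.

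Proposition 2 says that

$$
T=\sum_a\omega^ae_a,\qquad \Lambda=\sum_{a-b\text{ odd}}\pm\,x_{a,b}.
$$

Hence $A\subseteq A_0$ and $J\subseteq J_0$. For the reverse inclusions, call $\bigl||a|-|b|\bigr|$ the *gap* of $x_{a,b}$. Each $e_a$ lies in $A$ by definition. If the gap is $1$, then $x_{a,b}=\pm e_a\Lambda e_b\in J$. By (2), every $x_{a,b}$ is a product of elements of gap $1$. Thus $A=A_0$ and $J=J_0$.

This gives the stated blocks $e_aAe_b$. Each $e_a$ is primitive because $e_aAe_a=\mathbb Ce_a$, and the multiplication table does not involve $u$. This proves (b).

Gaps add in every nonzero product (2), and an element of gap $g$ is a product of $g$ elements of gap $1$. Therefore

$$
J^r=\operatorname{span}\{x_{a,b}\text{ of gap at least }r\}\qquad(r\ge1).
\tag{8}
$$

In particular, $J^n\ne0=J^{n+1}$. Since $J$ is nilpotent and $A/J\cong\mathbb C^N$ is semisimple, $J$ is the Jacobson radical.

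The level sizes are $1,2,\dots,2,1$. So two of the $x_{a,b}$ have gap $n$, and for $1\le g<n$ the number with gap $g$ is $2\bigl(2+4(n-g-1)+2\bigr)=8(n-g)$. Summing over $g\ge r$ gives

$$
\dim J^r=2+4(n-r)(n-r+1),\qquad \dim A=N+\dim J=N^2-N+2 .
$$

This proves (c). ∎

## 5. The invariants: proof of (d)

Modules are finite-dimensional left modules.

**Center.** A central element commutes with every $e_a$, so it has the form $\sum_a\nu_ae_a$. Commuting with $x_{0,b}$ forces $\nu_b=\nu_0$ for every $b\ne0$.

**Cartan matrix.** This is the matrix $(\dim e_aAe_b)_{a,b\in I}$. By (b), rows $0$ and $n$ are the all-ones vector $\mathbf 1$, and every other row $a$ is $\mathbf 1-\delta_{-a}$. The row space therefore has a basis consisting of $\mathbf 1$ and the $N-2$ vectors $\delta_a$ with $0<|a|<n$. The rank is $N-1$.

**Global dimension.** We use Eilenberg's argument [4]. The columns of the Cartan matrix are the dimension vectors of the indecomposable projectives $Ae_b$. The dimension vectors of the simple modules are the $N$ unit vectors. If every simple module had a finite projective resolution, alternating sums would put all unit vectors in the column space. This is impossible, since the rank is $N-1$.

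**Representation type.** For $\lambda\in\mathbb C$, let $X_\lambda$ have basis $m_{-1},m_0,m_1,m_2$. Set $e_am_a=m_a$ and

$$
x_{-1,0}\,m_0=m_{-1},\qquad x_{-1,2}\,m_2=m_{-1},\qquad x_{1,2}\,m_2=m_1,\qquad x_{1,0}\,m_0=\lambda m_1 .
$$

Let every other product of a basis element of $A$ with a basis vector be zero. This defines a module: any composite of two $x$'s acts as zero, and so does every $x_{a,c}$ of gap at least $2$, so (2) is respected.

A homomorphism $X_\lambda\to X_\mu$ commutes with the $e_a$, so its matrix is diagonal. The first three displayed equations force it to be scalar. The fourth forces it to be zero unless $\lambda=\mu$. The modules $X_\lambda$ are therefore indecomposable and pairwise nonisomorphic.

This completes the proof of Theorem 1. ∎

## 6. Further consequences

Nothing in this section is needed for Theorem 1.

**The Kaleidoscope Yang–Baxter equation.** Order the bases of $V$ and $V'$ by level. For every $\kappa\in\mathbb C$, the operator $T(1+\kappa\Lambda)$ is triangular on each summand, with the $N$ distinct diagonal entries $\omega^a$. It is therefore similar to $T$. This reproves the equation $[T(1+\kappa\Lambda)]^N=1$ of [1].

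**Odd order.** Let $N\ge3$ be odd, let $u\ne0$ with $u^{2N}\ne1$, and define $T,\Lambda$ by (1). The proofs of (4), (6) and (7) do not use the parity of $N$. The vectors $v_a$ with $-N<a\le N$ now form a basis, because each pair $v_a,v_{a-N}$ has determinant $\pm(u^N-u^{-N})$. Hence $W_M=0$ for $M\ge N$. The word $W_{N-1}$ is nonzero exactly when $N\nmid jk_j$ for all $1\le j<N$, and it then has rank one.

**Tame or wild.** Return to even $N$. The following answers a question left open in [2, §8].

**Proposition 3.** The algebra $A$ is tame for $N=4$ and wild for $N\ge6$.

*Proof.* We use the standard criterion for a finite-dimensional basic complex algebra whose radical has square zero ([5, §X.2], together with [6, 7]). Its *separated graph* has two vertices $b,\hat b$ for each vertex $b$ of its quiver, and an edge from $b$ to $\hat a$ for each arrow $b\to a$. The algebra is of finite or tame type if every component of this graph is a Dynkin or Euclidean diagram, and is wild otherwise.

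By (8), the quiver of $A/J^2$ has one arrow $b\to a$ for each $x_{a,b}$ of gap $1$. For $N\ge6$, the separated graph contains the complete bipartite graph between $\{0,2,-2\}$ and $\{\hat1,\widehat{-1}\}$. That graph has two independent cycles. So $A/J^2$ is wild, and hence so is $A$.

For $N=4$, the separated graph consists of two $4$-cycles, so $A/J^2$ is tame. It remains to show that only finitely many indecomposable $A$-modules $X$ are not killed by $J^2=\operatorname{span}\{x_{0,2},x_{2,0}\}$.

Suppose $x_{0,2}X\ne0$. Choose $m\in X$ and a linear form $\varphi$ on $X$ with $\varphi(x_{0,2}m)=1$. Writing $x_{a,a}=e_a$, define

$$
V\to X,\quad v_a\mapsto x_{a,2}\,m,
\qquad\qquad
X\to V,\quad y\mapsto\sum_{a\in I}\varphi(x_{0,a}y)\,v_a .
$$

By (2), both maps are $A$-linear and their composite is the identity of $V$. Thus $V$ is a direct summand of $X$, and so $X\cong V$. By (5), conjugation by $\rho$ is an automorphism of $A$. It exchanges $x_{0,2}$ and $x_{2,0}$, so the case $x_{2,0}X\ne0$ gives only one further module, namely $V'$. ∎
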